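\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\bd}{\dim_{\mathrm{B}}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title{The Assouad dimension of self-affine carpets \\ with no separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-affine carpets which have no grid structure and whose defining rectangles may overlap arbitrarily. For carpets generated by translates of one diagonal matrix we prove a dichotomy, assuming only that the projection onto the first coordinate has positive Hausdorff measure in its dimension. If the weak separation property holds in the plane, the Assouad dimension is given by the upper bound of Fraser and Jordan, with maps counted without multiplicity. If it fails, the Assouad dimension is the sum of the Assouad dimensions of the two coordinate projections. The second statement extends to carpets with unequal linear parts, and for non-dominated carpets it needs no assumption on the projection. In general that assumption cannot be removed: there are carpets for which the two formulae give $1$ and $2$, while the dimension is any prescribed number in between. As an application we compute the Assouad dimension of three-dimensional sponges with no grid structure.
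\end{abstract}

\section{Introduction}

The Assouad dimension describes the worst local covering behaviour of a set. For self-affine sets it is very sensitive to the way in which pieces of the construction line up. Mackay \cite{mackay} and Fraser \cite{fraser} computed it for the classical carpets built on a grid. Fraser and Jordan \cite{FJ} were the first to dispense with the grid. They gave upper and lower bounds for carpets generated by translates of one diagonal matrix, provided the defining rectangles do not overlap. Anttila and Rutar \cite{AR} later proved that their upper bound is always the true value.

Less is known when the rectangles overlap. Fraser and Rutar \cite{FR} found a formula in terms of symbolic fibres when the projected system satisfies the weak separation property, which rules out complicated overlaps in the projection. Anttila and Rutar \cite{AR} showed that, for every dominated self-affine set, the Assouad dimension is that of a projection plus the largest dimension of a slice of a weak tangent. This leaves the weak tangents to be determined. For Hausdorff and box dimensions of overlapping carpets, see for example \cite{FS, BD}.

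For self-similar subsets of the line there is a complete answer, due to Fraser, Henderson, Olson and Robinson \cite{FHOR}: either the weak separation property holds and the Assouad dimension is the expected one, or it fails and the Assouad dimension is as large as possible. We prove the corresponding dichotomy for the carpets of Fraser and Jordan. It requires one assumption on the projection, which holds for instance when the projection is an interval, and we show that no such dichotomy holds without it.

\subsection{The Assouad dimension}

We use the maximum norm throughout. For a bounded subset $Y$ of Euclidean space, let $N_r(Y)$ be the least number of closed cubes of side $r$ which cover $Y$. The \emph{Assouad dimension} $\ad Y$ is the infimum of those $\gamma \geq 0$ for which there is $C>0$ such that
\[
N_r(Q \cap Y) \ \leq \ C (R/r)^\gamma
\]
for all $0<r<R$ and all cubes $Q$ of side $R$. It is monotone, and $\ad (Y \times Y') \leq \ad Y + \ad Y'$, see \cite{book}. We will use two immediate consequences of the definition.
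\begin{itemize}
\item[(A1)] Suppose that $K>1$ and $N_{R/K}(Q \cap Y) \leq M$ for all cubes $Q$ of side $R = K^{-j}$ and all large integers $j$. Then $\ad Y \leq \log M/\log K$.
\item[(A2)] Suppose that for a fixed $c>0$ and arbitrarily large $K$ there are $R>0$ and at least $cK^\gamma$ points of $Y$ which lie in a cube of side $R/c$ and are $cR/K$-separated. Then $\ad Y \geq \gamma$.
\end{itemize}

\subsection{Self-affine carpets}

Let $\I$ be a finite set with $m$ elements, and consider an iterated function system (IFS) of maps of $[0,1]^2$ into itself of the form
\[
S_i(x,y) = (f_i(x), g_i(y)) \qquad (i \in \I),
\]
where $f_i$ and $g_i$ are affine with slopes $b_i, a_i \in (0,1)$. Its attractor $F$ is a \emph{carpet}. We write $\pi_1, \pi_2$ for the coordinate projections, so that $\pi_1F$ and $\pi_2F$ are the self-similar sets generated by $\{f_i\}$ and $\{g_i\}$. To exclude self-similar sets, we always assume that $F$ does not lie in a horizontal or vertical line and that some $S_i$ is not a similarity. We order the coordinates so that $b_i>a_i$ for at least one $i$. \emph{We impose no separation condition.}

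Let $\I^*$ be the set of finite words, including the empty word. For $u=(i_1,\dots,i_k)$ put $|u|=k$ and $S_u = S_{i_1} \circ \cdots \circ S_{i_k} = (f_u,g_u)$, and let $A_u = \mathrm{diag}(b_u,a_u)$ be the linear part of $S_u$. For an affine map $h$ we write $\|h - \id\|$ for the supremum of $|h(x)-x|$ over the unit cube. An IFS has the \emph{weak separation property} (WSP) if the identity is an isolated point of
\[
\mathcal{E} = \{ S_u^{-1} S_v : u,v \in \I^*\},
\]
see \cite{LN, zerner}. In the line the following is known.

\begin{thm} \label{known}
Let $Y \subseteq \R$ be the attractor of an IFS of similarities. Suppose that $Y$ is not a singleton, and let $d = \hd Y$.
\begin{enumerate}
\item {\rm \cite[Theorem 1.3]{FHOR}} If the WSP fails, then $\ad Y = 1$.
\item {\rm \cite[Corollary 3.2]{FF}} If $d<1$, then the following are equivalent: $\Hm^d(Y)>0$; the WSP holds; $Y$ is Ahlfors regular.
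\end{enumerate}
\end{thm}

Our assumption on the projection will be
\begin{equation} \label{P} \tag{P}
\Hm^d(\pi_1 F)>0, \qquad \text{where } d = \hd \pi_1F.
\end{equation}
It holds if $\pi_1F$ has positive Lebesgue measure, however complicated the overlaps. It also holds if $\{f_i\}$ has the WSP \cite{zerner}.

\section{Results}

Call a carpet \emph{homogeneous} if $a_i = \alpha<\beta = b_i$ for all $i$. For such a carpet let
\[
M_n \ = \ \max_{x} \, \#\{ S_u \, : \, |u|=n, \ x \in f_u([0,1]) \},
\]
where we count distinct maps rather than words. Clearly $M_{n+k} \leq M_nM_k$, so
\[
\Lambda \ := \ \lim_{n \to \infty} \frac{\log M_n}{n} \ = \ \inf_{n} \frac{\log M_n}{n}.
\]

This quantity is related to the parameters of \cite{FJ} as follows. Let $\nu$ be the self-similar measure generated by $\{f_i\}$ with equal weights, and let $s$ be the supremum of those $t$ for which $\nu(J)/|J|^t$ is bounded over all intervals $J$. Suppose that distinct words give distinct maps $S_u$. Then $\nu(J) \leq 2M_nm^{-n}$ whenever $|J| \leq \beta^n$, while some interval of length $2\beta^n$ has measure at least $M_nm^{-n}$. Hence in this case
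\begin{equation} \label{lambdas}
\Lambda = \log m\beta^s.
\end{equation}
Let $H = \sup_{|u| \geq 1} |u|^{-1}\log \#\{v : f_v=f_u\}$. If the rectangles $S_i([0,1]^2)$ have disjoint interiors, then the main theorem of \cite{FJ} states that
\begin{multline} \label{FJbounds}
\max\left\{ \bd \pi_1F + \frac{\log m\beta^s}{-\log \alpha}, \ \ad \pi_1F + \frac{H}{-\log \alpha}\right\} \\ \leq \ \ad F \ \leq \ \ad \pi_1F + \frac{\log m\beta^s}{-\log \alpha},
\end{multline}
and by \cite{AR} the last inequality is an equality. Our main result allows arbitrary translations.

\begin{thm} \label{main}
Let $F$ be a homogeneous carpet.
\begin{enumerate}
\item If the IFS $\{S_i\}$ has the WSP, then
\[
\ad F \ = \ \ad \pi_1F + \frac{\Lambda}{-\log \alpha}.
\]
\item If it does not have the WSP, and \eqref{P} holds, then
\[
\ad F \ = \ \ad \pi_1F + \ad \pi_2F \ = \ 1+ \min\{\ad \pi_1F, \, \ad \pi_2F\}.
\]
\end{enumerate}
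\end{thm}

If the rectangles have disjoint interiors, then the WSP and \eqref{lambdas} hold, so part 1 contains \eqref{FJbounds} and its sharpening. Part 1 is essentially due to Anttila and Rutar \cite{AR}, and we include a short proof based on their pigeonholing idea. The new phenomenon is part 2. It says that overlaps which are not discrete always push the dimension up to the trivial bound given by $F \subseteq \pi_1F \times \pi_2F$. Part 2 does not depend on homogeneity, and holds for the general diagonal carpets of Feng and Wang \cite{FW} with arbitrary overlaps.

\begin{thm} \label{general}
Let $F$ be any carpet whose IFS does not have the WSP. Suppose that \eqref{P} holds, or that $a_j>b_j$ for some $j \in \I$. Then
\[
\ad F \ = \ \ad \pi_1F + \ad \pi_2F \ = \ 1+ \min\{\ad \pi_1F, \, \ad \pi_2F\}.
\]
\end{thm}

When $b_i>a_i$ for all $i$ and $\{f_i\}$ has the WSP, this evaluates the symbolic formula of \cite{FR}. The main interest lies in the remaining cases.

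\begin{cor}
Let $F$ be a carpet.
\begin{enumerate}
\item If $F$ is homogeneous and $\pi_1F$ has positive Lebesgue measure, then $\ad F$ equals $1+\Lambda/(-\log \alpha)$ or $1+\ad \pi_2F$, according as the WSP holds or fails.
\item If both projections have positive Lebesgue measure, for example if $F$ is connected, then either the WSP holds or $\ad F=2$.
\end{enumerate}
\end{cor}

One would like to delete \eqref{P} from Theorem \ref{main}. This is impossible. In fact, without \eqref{P} the Assouad dimension need not be given by either formula.

\begin{thm} \label{sharp}
For every $\sigma \in (0,1)$ and $\eps>0$ there is a homogeneous carpet with $H = \Lambda = 0$, with $\bd \pi_1F>1-\eps$, and with $\ad \pi_1F = \ad \pi_2F = 1$, such that
\[
\ad F = 1+\sigma.
\]
\end{thm}

For these carpets the formula in part 1 of Theorem \ref{main} gives $1$, as do both sides of \eqref{FJbounds}, while the formula in part 2 gives $2$. By part 1, they fail the WSP.

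One might also hope to extend part 1 to unequal linear parts. The natural substitute for $\Lambda/(-\log \alpha)$ is the largest dimension of a vertical slice, which gives the right answer for strongly separated dominated carpets \cite{AR}. The WSP is not enough for this, even for a carpet in the class of \cite{FR}.

\begin{prop} \label{drift}
There is a carpet with the WSP, with $b_i>a_i$ for all $i$, and with $\pi_1F=[0,1]$, such that
\[
1+ \sup_x \overline{\dim}_{\mathrm B}\big(F \cap \pi_1^{-1}(x)\big) \ < \ \ad F \ < \ 1+\ad \pi_2F.
\]
\end{prop}

\subsection{Applications to overlapping Przytycki-Urba\'nski sets and Bedford-McMullen carpets}

First consider the two maps
\[
(x,y) \mapsto (\beta x, \alpha y) \qquad \text{and} \qquad (x,y) \mapsto (\beta x+1-\beta, \alpha y+1-\alpha).
\]
For $\alpha \leq 1/2<\beta$ these generate the sets of \cite{PU}, and it was shown in \cite{FJ} that $\ad F = 1+\log (2\beta^s)/(-\log \alpha)$. Now let $1/2<\alpha<\beta<1$, so that the rectangles overlap and both projections equal $[0,1]$. The WSP fails exactly when the origin is an accumulation point of the points $(P(1/\beta), P(1/\alpha))$, where $P$ ranges over polynomials with coefficients in $\{-1,0,1\}$. In that case $\ad F=2$. Otherwise $\ad F = 1+\Lambda/(-\log \alpha)$, which is again the formula of \cite{FJ} unless $1/\alpha$ and $1/\beta$ are roots of a common non-zero polynomial of this kind.

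Secondly, fix integers $q>p \geq 5$ and take the Bedford-McMullen carpet generated by
\[
(x,y) \mapsto \Big(\frac{x+i}{p}, \frac{y}{q}\Big) \quad \text{and} \quad (x,y) \mapsto \Big(\frac{x+i}{p}, \frac{y+i+1}{q}\Big) \qquad (0 \leq i<p).
\]
Add one more map $(x,y) \mapsto ((x+t)/p, y/q)$, where $0<t<p-1$, and call the attractor $F_t$. Then $\pi_1F_t=[0,1]$ and $\Lambda \leq \log M_1 \leq \log 5$. If $t$ is rational, the translations in $\mathcal E$ lie in a lattice, so the WSP holds. If $t$ is irrational, the bottom row contains $(p+1)^n$ distinct level $n$ rectangles of width $p^{-n}$, so the WSP fails. Therefore
\[
\ad F_t \leq 1+\frac{\log 5}{\log q} \quad (t \in \mathbb{Q}), \qquad\quad \ad F_t = 1+\frac{\log (p+1)}{\log q} \quad (t \notin \mathbb{Q}).
\]

\subsection{Application to sponges with no grid structure}

Overlapping carpets arise unavoidably as projections of well separated sets in $\R^3$. Let $0<\lambda<\alpha<\beta<1$, and let $F \subseteq [0,1]^3$ be generated by translates of $\mathrm{diag}(\beta,\alpha,\lambda)$ which map the unit cube into itself. Let $F'$ be the projection of $F$ onto the first two coordinates. Define $\Lambda_3$ in the same way as $\Lambda$, by counting the distinct level $n$ boxes which meet a line parallel to the third axis.

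\begin{thm} \label{sponge}
Suppose that the IFS defining $F$ has the WSP, as is the case if the first level boxes have disjoint interiors. Suppose also that $F'$ is a carpet satisfying \eqref{P}. Then
\[
\ad F \ = \ \ad F' + \frac{\Lambda_3}{-\log \lambda},
\]
where $\ad F'$ is given by Theorem \ref{main}.
\end{thm}

\section{Proofs}

The lower bounds in Theorems \ref{main} and \ref{general} come from one configuration, which we call a column. We first show that large columns force large Assouad dimension. We then construct columns, once using the WSP and once using its failure. The upper bounds follow, and the last three subsections deal with sponges and the two counterexamples.

We write $A \lesssim B$ if $A \leq CB$ for a constant $C$ depending only on the IFS and, where relevant, on $\eps$. We abbreviate $\pi_1F$ to $E$.

\subsection{Lower bound}

\subsubsection{From columns to Assouad dimension}

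Let $K \geq 2$ and $\delta, R>0$. A \emph{$(K,\delta)$-column of height $R$} is a finite set of words $W$, with a distinguished element $v$, such that
\begin{itemize}
\item[(C1)] $\|f_v^{-1}f_w - \id\| \leq \delta$ for all $w \in W$;
\item[(C2)] the intervals $g_w([0,1])$, $w \in W$, lie in a common interval of length $R$, and any two of them are at distance at least $R/K$.
\end{itemize}
Note that $|W| \leq K+1$. The \emph{aspect ratio} of the column is $R/b_v$. Prefixing a word $u$ to every element of $W$ gives another $(K,\delta)$-column, and multiplies the aspect ratio by $a_u/b_u$. Since $b_i>a_i$ for some $i$, the aspect ratio can always be decreased.

We say that $F$ \emph{has columns of dimension $\gamma$} if, for every $\eps>0$ and all sufficiently large $K$, there is for every $\delta>0$ a $(K,\delta)$-column with at least $K^{\gamma-\eps}$ elements. We call the columns \emph{tall} if they can be chosen with aspect ratio at least $1$.

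\begin{lma} \label{window}
Let $Y \subseteq [0,1]$ be non-empty and compact, and let $K \geq 2$. Then for some $\rho \in (0,1]$ there are at least $K^{\ad Y}$ points of $Y$ which lie in an interval of length $\rho$ and are $\rho/K$-separated.
\end{lma}

\begin{proof}
Let $M$ be the maximum of $N_{|J|/K}(J \cap Y)$ over closed intervals $J$ with $0<|J| \leq 1$. Then $M \geq K^{\ad Y}$ by (A1). Choose $J$ attaining the maximum, and cover $J \cap Y$ greedily from the left by intervals of length $|J|/K$. The left endpoints are the required points.
\end{proof}

The next lemma is the only place where \eqref{P} is used.

\begin{lma} \label{common}
Assume \eqref{P}. Then $\ad E=d$, and there is $c>0$ with the following property. For every $N$ there is $\delta \in (0,1)$ such that, if a set $W$ of at most $N$ words satisfies {\rm (C1)}, then for all $\rho \in (0,1]$ and $K \geq 2$ the set
\[
E_W = \bigcap_{w \in W} f_v^{-1}f_w(E)
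\]
contains at least $cK^d$ points which lie in an interval of length $\rho$ and are $\rho/K$-separated.
\end{lma}

\begin{proof}
If $d<1$, then by Theorem \ref{known} the set $E$ is Ahlfors regular and $\{f_i\}$ has the WSP. So $E_W=E$ for small $\delta$. If $d=1$, then $\Hm^1(E \setminus h(E)) \to 0$ as the affine map $h$ tends to the identity, as one sees by approximating the indicator function of $E$ in $L^1$ by continuous functions. In both cases $\ad E=d$, and for $\delta$ small enough in terms of $N$ we have $\Hm^d(E_W) \geq \Hm^d(E)/2$.

In both cases we also have $N_\rho(E) \lesssim \rho^{-d}$, and $\Hm^d(E \cap J) \lesssim |J|^d$ for all intervals $J$. Since $E_W \subseteq E$, some interval $J$ of length $\rho$ satisfies $\Hm^d(E_W \cap J) \gtrsim \rho^d$. A maximal $\rho/K$-separated subset of $E_W \cap J$ then has $\gtrsim K^d$ points.
\end{proof}

\begin{prop} \label{lower}
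Suppose that $F$ has columns of dimension $\gamma$. If the columns are tall, or if \eqref{P} holds, then $\ad F \geq \ad E+\gamma$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and a large $K$. Fix $i$ with $\kappa := a_i/b_i<1$.

Suppose first that the columns are tall. Apply Lemma \ref{window} to $E$, obtaining $\rho$ and a set of points $Z \subseteq E$. Take a $(K,\rho/4)$-column $W$ with $|W| \geq K^{\gamma-\eps}$ and aspect ratio at least $1$. After prefixing a power of $i$, we may assume that its height satisfies $\kappa \rho b_v<R \leq \rho b_v$. For each $w \in W$ and $x \in Z$, choose a point of $S_w(F)$ with first coordinate $f_w(x)$.

By (C1) we have $|f_w(x)-f_v(x)| \leq \rho b_v/4$ and $b_w \geq b_v/2$. So all the chosen points lie in a square of side $2\rho b_v$. Points with different $w$ are at least $\kappa\rho b_v/K$ apart, by (C2). Points with the same $w$ and different $x$ are at least $\rho b_v/(2K)$ apart. There are at least $K^{\ad E+\gamma-\eps}$ points, so (A2) applies.

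Now suppose that \eqref{P} holds. Take $\delta$ from Lemma \ref{common} with $N=K+1$, and take a $(K,\delta)$-column $W$ with $|W| \geq K^{\gamma-\eps}$. After prefixing, we may assume that its aspect ratio $\rho = R/b_v$ is at most $1$. Let $Z \subseteq E_W$ be the set given by Lemma \ref{common} for this $\rho$. For $w \in W$ and $x \in Z$ we have $f_v(x) \in f_w(E)$, so we can choose a point of $S_w(F)$ with first coordinate $f_v(x)$. These points lie in a square of side $R$ and are $R/K$-separated, and there are at least $cK^{d+\gamma-\eps}$ of them. Again (A2) applies.

In both cases, let $\eps \to 0$.
\end{proof}

\subsubsection{Columns when the weak separation property holds} \label{wspsec}

In this subsection the IFS is homogeneous and has the WSP. In order to reuse the argument for sponges, we let the horizontal coordinate range over $[0,1]^D$ with $D \in \{1,2\}$. Thus the $f_i$ are translates of one diagonal contraction of $\R^D$ whose entries exceed $\alpha$. The definitions of $M_n$, $\Lambda$ and a column make sense without change. Let $A$ be the common linear part of the $S_i$.

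If $|u|=|v|=k$, then $S_u^{-1}S_v$ is translation by $A^{-k}(S_v(0)-S_u(0))$. By the WSP, these vectors are either zero or bounded away from zero. Hence there is a constant $C_0$ such that, for every $k$,
\begin{equation} \label{packing}
\text{each translate of $A^k([0,3]^{D+1})$ meets at most $C_0$ distinct level $k$ boxes.}
\end{equation}

\begin{lma} \label{wspcolumns}
For every $\eps>0$, all sufficiently large $K$ and every $\delta>0$, there is a $(K,\delta)$-column of height $1$ which consists of at least $K^{\Lambda/(-\log \alpha)-\eps}$ words of equal length.
\end{lma}

\begin{proof}
If $\Lambda=0$, a single word will do, so let $0<\eta<\Lambda$. Let $L$ be the largest integer with $\alpha^L \geq 1/K$. Let $\mathcal A$ contain one word representing each distinct map of level $L$, and let $n$ be a large multiple of $L$.

There are a point $x$ and at least $\exp(\Lambda n)$ distinct level $n$ maps $S_u$ with $x \in f_u([0,1]^D)$. Each of them can be represented by a word $u \in \mathcal A^{n/L}$. Divide $[0,1]^D$ into $\lceil 1/\delta \rceil^D$ equal cubes, and sort these words according to the cube containing $f_u^{-1}(x)$. If $n$ is large, some class $U$ has more than $\exp((\Lambda-\eta)n)$ words. For $u,u' \in U$ the map $f_u^{-1}f_{u'}$ is a translation taking $f_{u'}^{-1}(x)$ to $f_u^{-1}(x)$, so it is within $\delta$ of the identity.

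Regard $U$ as the set of leaves of a tree of depth $n/L$ over the alphabet $\mathcal A$. Some vertex has more than $\exp((\Lambda-\eta)L)$ children, since otherwise there would be at most $\exp((\Lambda-\eta)n)$ leaves. Choose one word of $U$ through each of these children, and delete the common prefix corresponding to the vertex. The resulting words have equal length and satisfy (C1). They begin with distinct elements of $\mathcal A$, and the corresponding level $L$ boxes all meet one vertical line.

By \eqref{packing}, we can select greedily a proportion at least $1/C_0$ of these boxes whose vertical projections are at mutual distance at least $\alpha^L \geq 1/K$. The corresponding words form a $(K,\delta)$-column of height $1$ with $\gtrsim K^{(\Lambda-\eta)/(-\log \alpha)}$ elements. It remains to take $\eta$ small in terms of $\eps$.
\end{proof}

In particular, a homogeneous carpet with the WSP has tall columns of dimension $\Lambda/(-\log \alpha)$.

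\subsubsection{Columns when the weak separation property fails}

In this subsection $F$ is any carpet whose IFS fails the WSP. Write $\tau_z$ for translation by $z \in \R^2$. The idea of magnifying and composing maps close to the identity comes from \cite{FHOR}, and the use of a subspace of overlapping directions comes from Garc\'ia's work on self-similar sets \cite{garcia}. What we need here is that the directions include a coordinate axis, although different words distort the plane in different ways.

\begin{lma} \label{axis}
There is a coordinate axis $\ell$ with the following property. For all $z_1,\dots,z_N \in \ell$ there are words $u,u_1,\dots,u_N$ such that $S_u^{-1}S_{u_j}$ is as close as we please to $\tau_{z_j}$ for every $j$.
\end{lma}

\begin{proof}
Let $T$ be the set of $z$ for which $\tau_z$ lies in the closure of $\mathcal E$. Conjugation by $S_w$ maps $\mathcal E$ into itself, and $S_w^{-1}\tau_zS_w = \tau_{A_w^{-1}z}$. So $A_w^{-1}T \subseteq T$ for every word $w$. Put
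\[
\Omega = \{z \in \R^2 : A_wz \in T \text{ for all } w \in \I^*\}.
\]
This set is closed and symmetric, and $A_w\Omega \subseteq \Omega \subseteq T$ for every $w$. If $z \in \Omega$ and $u$ is any word, then $\tau_{A_uz}$ can be approximated by elements of $\mathcal E$. Conjugating by $S_u$ shows that
\begin{equation} \label{approx}
\text{$\tau_z$ is a limit of maps of the form $S_{vu}^{-1}S_{v'u}$ with $v,v' \in \I^*$.}
\end{equation}

\emph{Step 1: $\Omega$ is a group.} Let $z,z' \in \Omega$. Choose $u,u'$ with $S_u^{-1}S_{u'}$ close to $\tau_{z'}$, and then choose $v,v'$ as in \eqref{approx}. The map
\[
S_{vu}^{-1}S_{v'u'} = \big(S_{vu}^{-1}S_{v'u}\big)\big(S_u^{-1}S_{u'}\big)
\]
is close to $\tau_{z+z'}$, so $z+z' \in T$. Applying this to $A_wz$ and $A_wz'$ gives $z+z' \in \Omega$.

\emph{Step 2: $\Omega \neq \{0\}$.} Choose a word $w_0$ which contains every letter and satisfies $a_{w_0} \neq b_{w_0}$. Write $M = A_{w_0}$, and let $o$ be the fixed point of $S_{w_0}$. Take $h_n \in \mathcal E \setminus \{\id\}$ with $h_n \to \id$.

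The fixed points of each $h_n$ lie in a horizontal or vertical line. The points $S_w(o)$ are dense in $F$, so some finite set of them lies in no such line. After passing to a subsequence, there is therefore one word $w$ such that no $h_n$ fixes $S_w(o)$. Replacing $h_n$ by $S_w^{-1}h_nS_w$, we may assume that $\zeta_n = h_n(o)-o$ is non-zero for all $n$.

Let $k_n$ be the largest integer with $|M^{-k_n}\zeta_n| \leq 1$. Then $k_n \to \infty$, and $|M^{-k_n}\zeta_n|$ is at least the smaller diagonal entry of $M$. So along a subsequence $M^{-k_n}\zeta_n \to z \neq 0$. Fix $l \geq 0$. For large $n$, the map
\[
S_{w_0}^{-(k_n-l)} \, h_n \, S_{w_0}^{k_n-l}
\]
belongs to $\mathcal E$. It has the same linear part as $h_n$, because diagonal matrices commute, and it sends $o$ to $o+M^{l-k_n}\zeta_n$. These maps converge to $\tau_{M^lz}$, so $M^lz \in T$ for all $l \geq 0$.

Now let $w$ be any word. Since $w_0$ contains every letter, there is a word $w'$ with $A_{w'}A_w = M^{|w|}$. Hence $A_wz = A_{w'}^{-1}M^{|w|}z \in T$, and so $z \in \Omega$.

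\emph{Step 3: conclusion.} The non-zero vectors $M^lz \in \Omega$ tend to $0$. Their directions converge to a coordinate axis $\ell$, because the diagonal entries of $M$ are distinct. As $\Omega$ is a closed group, it contains $\ell$.

We now use induction on $N$, starting with $N=0$ and $u$ empty. Given suitable words $u,u_1,\dots,u_{N-1}$, apply \eqref{approx} to $z_N$ and $u$. The words $vu, vu_1,\dots,vu_{N-1}, v'u$ have the required property, since $S_{vu}^{-1}S_{vu_j} = S_u^{-1}S_{u_j}$.
\end{proof}

\begin{lma} \label{failcolumns}
The carpet $F$ has columns of dimension $\ad \pi_2F$. If $a_j>b_j$ for some $j$, then they can be taken to be tall.
\end{lma}

\begin{proof}
Let $K \geq 8$ and $\delta>0$. By Lemma \ref{window} there are $4\rho/K$-separated points $y_1,\dots,y_N$ of $\pi_2F$ in an interval of length $\rho$, with $N \geq (K/4)^{\ad \pi_2F}$. Let $J_k$ be the open interval of radius $\rho/K$ about $y_k$, and choose a word $w_k$ with $g_{w_k}([0,1]) \subseteq J_k$. Appending letters preserves this inclusion, so we may assume that all the $S_{w_k}$ have the same linear part.

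If the axis $\ell$ from Lemma \ref{axis} is horizontal, choose $z_k \in \ell$ so that the maps $T_k = \tau_{z_k}S_{w_k}$ all have the same horizontal part. If $\ell$ is vertical, replace every $w_k$ by $w_1$, and put $z_k = (0,y_k-y_1)$ and $T_k = \tau_{z_k}S_{w_k}$. In both cases the maps $T_k$ have the same horizontal part, and the vertical part of $T_k$ sends $[0,1]$ into $J_k$.

By Lemma \ref{axis} there are words $u,u_1,\dots,u_N$ such that each $S_u^{-1}S_{u_kw_k}$ is as close as we please to $T_k$. If the approximation is good enough, the words $u_kw_k$ satisfy (C1), and $g_{u_kw_k}([0,1]) \subseteq g_u(J_k)$. The intervals $J_k$ lie in an interval of length $2\rho$ and are at mutual distance at least $2\rho/K$. So these words form a $(K,\delta)$-column of height $2\rho a_u$. If $a_j>b_j$, prefixing a high power of $j$ makes the aspect ratio at least $1$.
\end{proof}

\subsection{Upper bound} \label{uppersec}

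Consider the setting of Section \ref{wspsec}, and let $E \subseteq \R^D$ be the horizontal projection of $F$. We show that
\begin{equation} \label{upper}
\ad F \ \leq \ \ad E + \frac{\Lambda}{-\log \alpha}.
\end{equation}
Let $Q$ be a cube of side $\alpha^k$, let $r = \alpha^{k+n}$, and let $\eps>0$. By \eqref{packing}, $Q$ meets at most $C_0$ distinct level $k$ boxes. The horizontal projection of $Q \cap F$ can be covered by $\lesssim \alpha^{-n(\ad E+\eps)}$ cubes $J \subseteq \R^D$ of side $r$.

Fix one such $J$ and one level $k$ map $S_u$. The sides of the box $f_u^{-1}(J)$ are no longer than the corresponding sides of the boxes $f_w([0,1]^D)$ with $|w|=n$. So any of the latter boxes which meets $f_u^{-1}(J)$ contains one of its $2^D$ corners. Hence at most $2^DM_n$ distinct level $n$ maps $S_w$ are such that $S_{uw}(F)$ has a point above $J$. For each of them, the part of $S_{uw}(F)$ above $J$ lies in the cube $J \times g_{uw}([0,1])$, which has side $r$. Therefore
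\[
N_r(Q \cap F) \ \lesssim \ \alpha^{-n(\ad E+\eps)} M_n,
\]
and \eqref{upper} follows.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Part 1 of Theorem \ref{main} follows from \eqref{upper}, Lemma \ref{wspcolumns} and Proposition \ref{lower}. Part 2 is a special case of Theorem \ref{general}.

In Theorem \ref{general}, Lemma \ref{failcolumns} and Proposition \ref{lower} give $\ad F \geq \ad \pi_1F+\ad \pi_2F$. The reverse inequality holds because $F \subseteq \pi_1F \times \pi_2F$. Finally, at least one of $\{f_i\}$ and $\{g_i\}$ fails the WSP, so one of the two summands equals $1$ by Theorem \ref{known}.
\end{proof}

\subsection{Sponges}

We prove Theorem \ref{sponge}. The upper bound is \eqref{upper} with $D=2$, and with $\lambda$ in the role of $\alpha$. For the lower bound, let $f_w$ and $g_w$ denote the actions of $S_w$ on the first and second coordinates. By Theorem \ref{main} and Lemmas \ref{wspcolumns} and \ref{failcolumns}, the carpet $F'$ has columns of dimension $\gamma = \ad F'-d$.

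Fix $\eps>0$ and a large $K$, and take $\delta$ from Lemma \ref{common} with $N=(K+1)^2$. Choose the following two columns.
\begin{itemize}
\item A $(K,\delta/2)$-column $W$ for $F'$ with $|W| \geq K^{\gamma-\eps}$, distinguished word $v$ and height $R \leq b_v$.
\item A $(K,\delta R/2)$-column $W'$ for $F$ of height $1$, given by Lemma \ref{wspcolumns} with $D=2$. It has $|W'| \geq K^{\Lambda_3/(-\log \lambda)-\eps}$, its words have a common length $n$, and we call its distinguished word $v'$.
\end{itemize}
For $w' \in W'$ and $w \in W$ we have
\[
f_{v'v}^{-1}f_{w'w} = \big(f_v^{-1}(f_{v'}^{-1}f_{w'})f_v\big)\big(f_v^{-1}f_w\big).
\]
The first factor is a translation by at most $\delta R/(2b_v) \leq \delta/2$. So the set $W'W$ of concatenations, with distinguished word $v'v$, satisfies (C1) in the first coordinate.

Let $k \geq 0$ be minimal with $\lambda^k \leq \alpha^{k+n}R$, and put $h=\alpha^{k+n}R$. Then $(\lambda/\alpha)h \leq \lambda^k \leq h$. Fix a word $u$ of length $k$ and put
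\[
\rho = h/b_{uv'v} = (\alpha/\beta)^{k+n}R/b_v \leq 1.
\]
Let $Z \subseteq E_{W'W}$ be given by Lemma \ref{common} for this $\rho$. For each $(x,w,w') \in Z \times W \times W'$, choose a point of $S_{uw'w}(F)$ with first coordinate $f_{uv'v}(x)$.

The first coordinates of these points lie in an interval of length $h$, and so do the third coordinates. The second coordinates lie in an interval of length $3h$, because $g_{uw'}$ and $g_{uv'}$ differ by at most $\alpha^{k+n}\delta R/2 \leq h$.

Points with different $x$ are at least $h/K$ apart in the first coordinate. Points with different $w'$ are at least $\lambda^k/K$ apart in the third. Points with the same $w'$ and different $w$ are at least $h/K$ apart in the second. There are at least $cK^{d+\gamma+\Lambda_3/(-\log \lambda)-2\eps}$ points, and (A2) completes the proof. \qed

\subsection{Carpets of intermediate dimension}

We prove Theorem \ref{sharp}. The carpet has two kinds of vertical digit. The horizontal effect of one kind can be cancelled exactly, using a lacunary translation of the type introduced by Bandt and Graf \cite{BG}. The other kind is attached to a generic horizontal translation, whose effect cannot be cancelled.

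We may assume that $(1+\eps)\sigma<1$. For an integer $p$ put
\[
\alpha = p^{-1/\sigma}, \qquad B = \lfloor p^{1+\eps} \rfloor, \qquad \beta = 1/B, \qquad \theta = \log \beta/\log \alpha.
\]
As $p \to \infty$ we have $\theta \to (1+\eps)\sigma<1$ and $p\beta \to 0$. So we can fix $p \geq 2$ so large that
\begin{equation} \label{params}
\alpha<\beta<\frac{1}{18p}, \qquad 75\,(2p\beta)^{1-\theta}<1, \qquad \frac{\log 18p}{\log B}>1-\eps.
\end{equation}
Let $t = \sum_{h \geq 1}\beta^{4^h}$ and $t' = \sum_{h \geq 1}\alpha^{4^h}$, and let $\xi \in [0,1]$ be a parameter. Consider the $m=18p$ maps
\[
(x,y) \mapsto (\beta x + P+tQ+3U+\xi V, \ \alpha y+U+t'V),
\]
where $P,Q \in \{0,1,2\}$, $U \in \{0,\dots,p-1\}$ and $V \in \{0,1\}$. After a rescaling, which we suppress, they map the unit square into itself. The points of $F$ are
\[
\Big(\sum_{j \geq 0}(P_j+tQ_j+3U_j+\xi V_j)\beta^j, \ \sum_{j \geq 0}(U_j+t'V_j)\alpha^j\Big).
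\]
We show that Lebesgue almost every $\xi$ gives the required carpet. Given two codings, we write $\Delta P_j, \dots, \Delta V_j$ for the differences of their digits. For $k \geq 1$ let $n(k)$ be the integer with $\beta^{n(k)} \leq \alpha^k<\beta^{n(k)-1}$, so that $k = \theta n(k)+O(1)$.

\subsubsection{The projections}

The vertical digits include $0$, $1$ and $t'$. Compare the vertical digit string $(t',0,\dots,0)$ of length $4^l+1$ with the string of the same length which has $1$ in positions $4,4^2,\dots,4^l$ and $0$ elsewhere. The corresponding maps differ by $\sum_{h>l}\alpha^{4^h}$, which is positive and $o(\alpha^{4^l})$. So $\{g_i\}$ fails the WSP, and $\ad \pi_2F=1$.

For the horizontal projection we use a theorem of Shmerkin \cite[Theorems 6.2 and 6.6]{shmerkin}. Suppose that, for some $c>0$ and infinitely many $n$, the points $f_u(0)$ with $u \in \I^n$ are $c^n$-separated. Then the $L^q$-dimension of $\nu$ equals $\min\{1, \log m/(-\log \beta)\}$ for every $q>1$. Letting $q \to \infty$ shows that $s$ has the same value \cite[Lemma 2.1]{FJ}.

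To check the hypothesis, consider two distinct words of length $n$. If some $\Delta V_j$ is non-zero, then the difference of the two points is an affine function of $\xi$ with slope at least $\beta^n/2$ in absolute value. There are at most $m^{2n}$ pairs. By the Borel-Cantelli lemma, for almost every $\xi$ and all large $n$, all these differences are at least $(\beta/(2m^2))^n$ in absolute value.

Now suppose that all the $\Delta V_j$ vanish and that $n=4^l$. The difference is $\beta^{n-1}(a+tb)$, where $a,b$ are integers, not both zero, with $|b|<B^n$. The partial sum $t_l = \sum_{h \leq l}\beta^{4^h}$ has denominator $B^n$ in lowest terms, so $|a+t_lb| \geq B^{-n}$. Since $|t-t_l| \leq 2B^{-4n}$, we get $|a+tb| \geq B^{-n}/2$.

The hypothesis therefore holds for almost every $\xi$. It implies that distinct words give distinct maps $f_u$, so $H=0$. It also gives $s=\log m/\log B$. Hence $\Lambda=0$ by \eqref{lambdas}, and $\bd \pi_1F \geq s>1-\eps$ by \eqref{params}.

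\subsubsection{The dimension is at least $1+\sigma$}

Put
\begin{align*}
G &= \Big\{\sum_{j \geq 0}(P_j+tQ_j)\beta^j : P_j,Q_j \in \{0,1\}\Big\}, \\
\Gamma(k,L,M) &= \Big\{\sum_{j=k}^{k+L-1}c_j\beta^j : c_j \in \{0,\dots,M\}\Big\}.
\end{align*}
We claim that for any $L$ and $M$, and all sufficiently large $k$, the set $G$ contains a translate of $\Gamma(k,L,M)$.

Fix $LM$ distinct positive integers $l$ with $4^l>2L$, and let $k$ exceed all the numbers $4^l$. Assign these integers bijectively to the pairs $(j,i)$ with $k \leq j<k+L$ and $1 \leq i \leq M$. For the pair $(j,i)$ with integer $l$ we have
\[
t\beta^{j-4^l} = \beta^j + \sum_{h \geq 1, \, h \neq l}\beta^{j-4^l+4^h}.
\]
We may either set $Q_{j-4^l}=1$, or set $P_{j-4^l+4^h}=1$ for all $h \neq l$. The first option contributes exactly $\beta^j$ more than the second. The claim follows if these choices can be made independently, that is, if different pairs use different digits.

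Let $l \neq l'$ be two of the fixed integers. The $Q$-digits are different because $|4^l-4^{l'}|>L$. For the $P$-digits it suffices to show that
\[
|4^h+4^{l'}-4^{h'}-4^l|>L \qquad \text{whenever } h \neq l \text{ and } h' \neq l'.
\]
If $h=h'$, this is the previous inequality. Otherwise $\{h,l'\}$ and $\{h',l\}$ are disjoint, so the largest of the four exponents, say $e$, occurs with only one sign. The left hand side is then at least $4^e-2 \cdot 4^{e-1} \geq 4^l/2>L$. This proves the claim.

Given $L$, take $k$ so large that $G$ contains translates of both $\Gamma(k,L,3p)$ and $\Gamma(n(k),n(L),B-1)$. Since $P$ and $Q$ range over $\{0,1,2\}$, the carpet contains every point
\[
\Big(x+x'+3\sum_{j=k}^{k+L-1}U_j\beta^j, \ \sum_{j=k}^{k+L-1}U_j\alpha^j\Big) \qquad (x,x' \in G).
\]
Choose $x$ in the first translate with $c_j=3p-3U_j$. This makes the first coordinate independent of the $U_j$. Letting $x'$ range over the second translate, we see that $F$ contains a translate of
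\[
\Gamma(n(k),n(L),B-1) \times \Big\{\sum_{j=k}^{k+L-1}U_j\alpha^j : 0 \leq U_j<p\Big\}.
\]
This set has $B^{n(L)}p^L \geq \alpha^{-L(1+\sigma)}$ points and diameter $\lesssim \alpha^k$, and its points are at mutual distance $\gtrsim \alpha^{k+L}$. So $\ad F \geq 1+\sigma$ by (A2). Considering the first factor alone gives $\ad \pi_1F=1$.

\subsubsection{The dimension is at most $1+\sigma$}

Implied constants in this subsection do not depend on $k$, $L$ or $\xi$. Fix $L$. We claim that, for almost every $\xi$ and all sufficiently large $k$, any two codings of points at distance at most $\alpha^k$ satisfy $\Delta V_j=0$ for all $j<k+L$.

Write $n=n(k)$, which exceeds $k+L$ for large $k$. We count the possible sequences $(\Delta P_j,\Delta Q_j,\Delta U_j,\Delta V_j)_{j<n}$. There are at most $75^n$ choices for the entries $\Delta P_j$, $\Delta Q_j$ and $\Delta V_j$. Given these, closeness of the second coordinates confines $\sum_{j<k}\Delta U_j\alpha^j$ to an interval of length $\lesssim \alpha^k$. Since $\alpha<1/(18p)$, different sequences $(\Delta U_j)_{j<k}$ give sums at least $\alpha^k$ apart, so there are $\lesssim 1$ choices for them. In total, the sequence belongs to a list which does not depend on $\xi$ and has $\lesssim 75^n(2p)^{n-k}$ members.

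Fix a sequence in this list with $\Delta V_j \neq 0$ for some $j<k+L$. Closeness of the first coordinates gives
\[
\Big| a+\xi\sum_{j<n}\Delta V_j\beta^j \Big| \ \lesssim \ \alpha^k \ \lesssim \ \beta^n,
\]
where $a$ depends only on the sequence. The coefficient of $\xi$ has absolute value at least $\beta^{k+L}/2$, so $\xi$ is confined to an interval of length $\lesssim \beta^{n-k-L}$. The set of $\xi$ for which the claim fails at $k$ therefore has measure
\[
\lesssim \ \beta^{-L}\,75^n(2p\beta)^{n-k} \ \lesssim \ \beta^{-L}\big(75\,(2p\beta)^{1-\theta}\big)^{n(k)}.
\]
This is summable in $k$ by \eqref{params}, and the claim follows from the Borel-Cantelli lemma.

Fix $\xi$ for which the claim holds for every $L$. Consider a square of side $\alpha^k$, with $k$ large in terms of $L$. All codings of points of $F$ in this square share the digits $V_j$ for $j<k+L$. As above, there are then $\lesssim 1$ possibilities for $(U_j)_{j<k}$, and so $\lesssim p^L$ possibilities for $(U_j)_{j<k+L}$. Thus the part of $F$ in the square is covered by at most $C\alpha^{-L}p^L$ squares of side $\alpha^{k+L}$, where $C$ does not depend on $L$. By (A1),
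\[
\ad F \ \leq \ 1+\sigma+\frac{\log C}{-L\log \alpha}.
\]
Letting $L \to \infty$ completes the proof of Theorem \ref{sharp}. \qed

\subsection{Unequal linear parts}

We prove Proposition \ref{drift}. Fix integers $3 \leq c<p<q$ and consider the maps
\begin{align*}
T_i(x,y) &= ((x+i)/p, \, (y+i)/q) && (0 \leq i<p), \\
T_i'(x,y) &= ((x+i)/p, \, y/q) && (1 \leq i<c), \\
T_0'(x,y) &= (x/p, \, y/q^2).
\end{align*}
Each map writes one base $p$ digit of $x$, and one or two base $q$ digits of $y$. Both coordinate systems preserve a grid, so the WSP holds. We have $\pi_1F=[0,1]$ and $\ad \pi_2F = \log p/\log q$. At most two maps share any given $x$-digit, so every vertical slice has upper box dimension at most $\log 2/\log q$. It therefore suffices to show that $\ad F = 1+\log c/\log q$.

For the lower bound, fix $L$. Take a string $\omega$ over $\{0,\dots,c-1\}$ which contains every block of length $L$, and let $n$ be its length. Given a block occurring immediately after the first $j$ digits of $\omega$, form a composition with $x$-digits $0^n\omega$ as follows.
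\begin{itemize}
\item For the initial zeros, use $T_0'$ a total of $n-j$ times and $T_0$ a total of $j$ times.
\item For the next $j$ digits, use $T_i'$ if $i \neq 0$ and $T_0$ if $i=0$.
\item For the remaining digits, use $T_i$.
\end{itemize}
The $y$-digits of this composition begin with $2n$ zeros, followed by the given block. We obtain $c^L$ maps with the same horizontal part, whose vertical images lie in distinct $q$-adic subintervals of $[0,q^{-2n}]$ of length $q^{-2n-L}$. Keeping every second one gives a $(K,\delta)$-column for all $K \geq q^L$ and $\delta>0$. So $F$ has columns of dimension $\log c/\log q$, and Proposition \ref{lower} gives the lower bound.

For the upper bound, divide a square of side $q^{-k}$ into $q^L$ vertical strips of width $q^{-k-L}$. Within one strip there are $\lesssim 1$ possibilities for the first $k+L$ digits of $x$ and the first $k$ digits of $y$. Fix these, and consider the block formed by the next $L$ digits of $y$. It is written by maps among the first $k+L$.

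Call a digit \emph{large} if it is at least $c$. At most $c^L$ blocks contain no large digit. A map writes a large $y$-digit if and only if it writes a large $x$-digit. So if the block contains a large digit, the fixed digits determine the position in the coding of the map which writes the first one. If that digit is in place $i$ of the block, there are at most $c^{i-1}$ choices for the digits before it, and at most $2^{L-i}$ for those after it.

Hence there are at most $(L+1)c^L$ blocks. The part of $F$ in the square is covered by $\lesssim (L+1)(qc)^L$ squares of side $q^{-k-L}$, as required. \qed

\section{Extensions and further work}

Theorem \ref{main} does not cover homogeneous carpets for which both the WSP and \eqref{P} fail. Theorem \ref{sharp} shows that in this case $\ad F$ is not determined by $\Lambda$, $H$ and the Assouad dimensions of the projections. In those examples $\bd \pi_1F$ is close to $1$ but smaller than $1$. We do not know whether part 2 of Theorem \ref{main} remains true when $\pi_1F$ has dimension $1$ and Lebesgue measure zero.

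For unequal linear parts, Theorem \ref{general} settles the case where the WSP fails, unconditionally for non-dominated carpets and under \eqref{P} otherwise. We have no formula when the WSP holds. Proposition \ref{drift} shows that such a formula must account for many rectangles of the same height and very different widths passing through one point.

Finally, it would be interesting to extend Theorem \ref{sponge} beyond three dimensions. Our proof uses the length of one prefix to match the scales of two columns, and with more coordinates there are more scales to match.

\end{document}
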